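\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Extending field automorphisms without a splitting algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a computable normal extension of $\Q$ which has the computable extendability of automorphisms property but no splitting algorithm. This answers a question of Harrison-Trainor, Melnikov, and Miller. We show that the property is $\Pi^0_4$-complete. On the other hand, it is equivalent to having a splitting algorithm for a class of Galois groups which includes all solvable groups, and its uniform version is equivalent to having a splitting algorithm for every Galois group. We apply these results to difference closed fields.
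\end{abstract}

\maketitle

\section{Introduction}

This article concerns the effective content of the theorem that an automorphism of a field extends to its algebraic closure. By Rabin \cite{Rabin}, a computable field $F$ has a computable embedding $\imath\colon F\to\overline F$ into a computable algebraic closure, called a \emph{Rabin embedding}. The image of $\imath$ is Turing equivalent to the \emph{splitting set} of $F$, the set of reducible polynomials in one variable. When this set is computable, $F$ is said to have a \emph{splitting algorithm}.

\subsection{Extending automorphisms}
An automorphism $\beta$ of $\overline F$ \emph{$\imath$-extends} an automorphism $\alpha$ of $F$ if $\beta\circ\imath=\imath\circ\alpha$. Extension problems of this kind were studied in reverse mathematics in \cite{FSS,DHS}. Harrison-Trainor, Melnikov, and Miller \cite{HMM} showed that for applications to difference fields one should let $\imath$ depend on $\alpha$. In their terminology, $F$ has the \emph{computable extendability of automorphisms property} (CEAP) if each computable automorphism of $F$ has a computable $\imath$-extension for some Rabin embedding $\imath$. By the \emph{uniform} extendability of automorphisms property we mean that indices for these objects can be computed from any index for the automorphism.

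Let $F$ be a computable normal algebraic extension of its prime field. If $F$ has a splitting algorithm, then it has both properties \cite[Corollary 4.1]{HMM}. The converses are proved in \cite[Theorems 1.4 and 4.6]{HMM} under the assumption that the Galois group $G$ of $F$, over the prime field or over a normal subfield with a splitting algorithm, has the \emph{non-covering property}. This means that whenever $N'\subsetneq N$ are normal subgroups of finite index and $g\in G$, some element of $gN$ has no conjugate in $gN'$. Abelian groups have this property, which settles the case of positive characteristic. However, $S_3$, $D_8$, and $A_4$ do not. The following was left open \cite[Question 5.5]{HMM}, and we know of no later progress on it.

\begin{quote}
\emph{Must a computable normal extension of $\Q$ with the CEAP have a splitting algorithm?}
\end{quote}

\subsection{The first main result}
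The answer is no, as was tentatively conjectured in \cite{HMM}. In fact the CEAP puts no restriction on the degree of the splitting set, even when it is strengthened to cover non-computable automorphisms.

\begin{thm}\label{thm:A}
Let $\mathbf d$ be a c.e.\ degree and $\pi$ an infinite c.e.\ set of primes. There is a computable normal algebraic extension $F$ of $\Q$ such that:
\begin{enumerate}
\item $\gal(F/\Q)$ is a prosolvable pro-$\pi$ group,
\item the splitting set of $F$ has degree $\mathbf d$,
\item every automorphism $\alpha$ of $F$ computes an embedding $\imath\colon F\to\Qbar$ and an automorphism of $\Qbar$ which $\imath$-extends $\alpha$.
\end{enumerate}
In particular, $F$ has the CEAP.
\end{thm}

The difficulty in building $\beta$ is that an algebraic number may enter $F$ after $\beta$ has been defined on it. If $\alpha$ acts without fixed points on the Galois group of the new layer, then all lifts of $\alpha$ to that layer are conjugate, and a wrong guess can be absorbed into $\imath$. We build $F$ so that each $\alpha\neq\mathrm{id}$ acts in this way on all but finitely many of the layers which arrive late. The required actions of finite groups come from work of Malestein and Putman \cite{MP} and Klukowski \cite{Klu} on covers of surfaces. Our main algebraic task is to realize them over $\Q$ while avoiding the numbers on which $\beta$ has already been defined.

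\subsection{The second main result}
By Theorem \ref{thm:A}, the hypothesis on the Galois group in \cite{HMM} cannot simply be deleted. It can, however, be deleted for the uniform property, and greatly weakened for the CEAP.

\begin{defn}\label{def:cent}
A profinite group $G$ has the \emph{centralizer property} if there is an integer $m\geq1$ such that, whenever $N'\subsetneq N$ are open normal subgroups with $[N:N']$ prime to $m$, every element of $G$ centralizes a nontrivial element of $N/N'$.
\end{defn}

Groups with the non-covering property have the centralizer property. So do pronilpotent groups, groups whose order involves only finitely many primes, and arbitrary products of finite symmetric groups (Lemma \ref{lem:examples}).

\begin{thm}\label{thm:B}
Let $F$ be a computable normal algebraic extension of $\Q$. The following are equivalent:
\begin{enumerate}
\item $F$ has a splitting algorithm,
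\item $F$ has the uniform extendability of automorphisms property.
\end{enumerate}
Suppose moreover that there are normal extensions $E_0\subseteq\dots\subseteq E_h=F$ of $\Q$ such that $E_0$ has a splitting algorithm and each $\gal(E_{i+1}/E_i)$ has the centralizer property. Then these conditions are also equivalent to:
\begin{enumerate}
\item[(3)] $F$ has the CEAP.
\end{enumerate}
\end{thm}

Nothing effective is assumed about $E_1,\dots,E_{h-1}$. Together, the two theorems give sharp boundaries.

\begin{corollary}\label{cor:sharp}
For computable normal algebraic extensions of $\Q$, the equivalence of the CEAP with having a splitting algorithm
\begin{enumerate}
\item holds for all solvable Galois groups, but not for all prosolvable ones;
\item holds for all pro-$\pi$ Galois groups, where $\pi$ is an arbitrary set of primes, if and only if $\pi$ has no infinite c.e.\ subset.
\end{enumerate}
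\end{corollary}

\subsection{The third main result}
A broader problem posed in \cite[\S1.3]{HMM} is to characterize the computable fields with the CEAP. We show that no characterization can be arithmetically simpler than the definition.

\begin{thm}\label{thm:C}
The index set of the computable fields with the CEAP is $\Pi^0_4$-complete. So is the index set of the computable normal algebraic extensions of $\Q$ with the CEAP.
\end{thm}

By comparison, having a splitting algorithm is a $\Sigma^0_3$ condition.

\subsection{The structure of the paper}
After the preliminaries in \S\ref{sec:prelim}, we prove Theorem \ref{thm:A} in \S\ref{sec:counter}, Theorem \ref{thm:B} and its corollary in \S\ref{sec:positive}, and Theorem \ref{thm:C} in \S\ref{sec:index}. The consequences for difference closed fields are in \S\ref{sec:diff}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Galois groups and fixed points}
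Fix a computable presentation of $\Qbar$. A \emph{normal field} is a subfield of $\Qbar$ which is normal over $\Q$, and a \emph{Galois number field} is a normal field of finite degree. Write $\Gamma=\gal(\Qbar/\Q)$ and $\Gamma_K=\gal(\Qbar/K)$. If $E\subseteq E'$ are normal fields, then $\Gamma$ acts on $\gal(E'/E)$ by conjugation.

Automorphisms of two normal fields which agree on their intersection have a common extension in $\Gamma$. In particular, for normal fields $E\subseteq E'$ and $M$, restriction is a $\Gamma$-equivariant surjection
\begin{equation}\label{eq:res}
\gal(E'/E)\longrightarrow\gal(M\cap E'/M\cap E).
\end{equation}

An automorphism of a finite group is \emph{fixed-point-free} if it fixes only the identity. We allow the group to be trivial.

\begin{lem}\label{lem:fpf}
Let $g$ act as an automorphism of a finite group $N$.
\begin{enumerate}
\item If $g$ is fixed-point-free on $N$, then it is so on every $g$-invariant section of $N$. If $g$ is fixed-point-free on each factor of a $g$-invariant normal series, then it is so on $N$.
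\item If $N\trianglelefteq H$ and $g\in H$ acts by conjugation, then $g$ is fixed-point-free on $N$ if and only if all elements of $gN$ are $N$-conjugate to $g$.
\end{enumerate}
\end{lem}
\begin{proof}
The action is fixed-point-free exactly when the map $x\mapsto x\cdot{}^g(x^{-1})$ on $N$ is injective, or equivalently surjective. Injectivity passes to subgroups and surjectivity to quotients. A nontrivial fixed element has nontrivial image in some factor of any normal series. This proves (1). For (2), the $N$-class of $g$ lies in $gN$ and has $[N:C_N(g)]$ elements.
\end{proof}

\subsection{Computable fields}
We identify a computable normal algebraic extension of $\Q$ with its image under a Rabin embedding, which is a c.e.\ normal field $F$. Conversely, a c.e.\ normal field has a computable presentation, uniformly in its index. We call $F$ \emph{decidable} if it is a computable subset of $\Qbar$. By Rabin's theorem this means that $F$ has a splitting algorithm. By Kronecker's theorem (see \cite[Theorem 2.1]{HMM}), finite extensions of a decidable field are decidable, uniformly in their generators. Number fields are always given by generators, so we can compute their subfields and automorphisms.

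An \emph{enumeration} of $F$ is a computable chain $F_0\subseteq F_1\subseteq\cdots$ of Galois number fields with union $F$. Fix an enumeration $(\Omega_s)$ of $\Qbar$ with $\Omega_0=\Q$.

A \emph{solution} for $\alpha\in\gal(F/\Q)$ is a pair $(\gamma,\beta)\in\gal(F/\Q)\times\Gamma$ with
\[\beta|_F=\gamma\alpha\gamma^{-1}.\]
Every embedding of $F$ into $\Qbar$ has image $F$, and computable presentations of $\Qbar$ are computably isomorphic, uniformly in their indices. So $F$ has the CEAP if and only if each of its computable automorphisms has a computable solution. The same holds for the uniform property.

\subsection{Embedding problems}
We need two classical results. The first is a consequence of class field theory.

\begin{fact}[{\cite[II.3.3, Proposition 9, and I.3.4]{Serre}}]\label{fact:cd}
Let $p$ be an odd prime and $B$ an algebraic extension of $\Q$ whose local degree at every finite place is divisible by $p^\infty$. Then $\Gamma_B$ has $p$-cohomological dimension at most $1$. Hence, if $\widetilde H\to H$ is a surjection of finite groups whose kernel is an elementary abelian $p$-group, every continuous homomorphism $\Gamma_B\to H$ lifts to a continuous homomorphism $\Gamma_B\to\widetilde H$.
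\end{fact}

The hypothesis holds whenever $B$ contains the cyclotomic $\Z_p$-extension of $\Q$, since no finite prime splits completely in that extension.

\begin{fact}[Ikeda; see {\cite[\S16.4]{FJ}}]\label{fact:ikeda}
Let $K$ be a Galois number field and $A$ a finite $\gal(K/\Q)$-module. The restriction map $\Gamma\to\gal(K/\Q)$ lifts to a continuous surjection $\Gamma\to A\rtimes\gal(K/\Q)$.
\end{fact}

\section{Extendability Without a Splitting Algorithm}\label{sec:counter}

\subsection{A sufficient condition for extendability}
A splitting algorithm for $F$ amounts to a way of computing $M\cap F$ from a Galois number field $M$. To extend one particular automorphism, less is enough.

\begin{lem}\label{lem:criterion}
Let $F$ be a c.e.\ normal field, and let $Z$ be an oracle which computes $\alpha\in\gal(F/\Q)$. Suppose that from each Galois number field $M$ we can $Z$-compute a Galois number field $M^*\subseteq M\cap F$ such that $\alpha$ is fixed-point-free on $\gal(M\cap F/M^*)$. Then $Z$ computes a solution for $\alpha$.
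\end{lem}
\begin{proof}
Choose a $Z$-computable chain of Galois number fields $F_s$ with union $F$ such that $F_0=\Q$ and $\Omega_s^*\subseteq F_s$. We define increasing sequences $\gamma_s\in\gal(F_s/\Q)$ and $\beta_s\in\gal(\Omega_s/\Q)$ such that
\[\beta_s=\gamma_s\alpha\gamma_s^{-1}\quad\text{on }\Omega_s\cap F_s.\]
Given $\gamma_s$ and $\beta_s$, put $L=\Omega_s\cap F_{s+1}$ and $N=\gal(L/\Omega_s\cap F_s)$. By Lemma \ref{lem:fpf}(1), $\alpha$ is fixed-point-free on $N$. Let $\delta$ be any extension of $\gamma_s$ to $F_{s+1}$. On $L$, the automorphism $\delta^{-1}\beta_s\delta$ lies in the coset $\alpha N$. By Lemma \ref{lem:fpf}(2) it equals $\nu\alpha\nu^{-1}$ for some $\nu\in N$. By \eqref{eq:res}, $\nu$ extends to some $\tilde\nu\in\gal(F_{s+1}/F_s)$.

Put $\gamma_{s+1}=\delta\tilde\nu$. Then $\gamma_{s+1}\alpha\gamma_{s+1}^{-1}$ and $\beta_s$ agree on $L$, the intersection of their domains. They therefore have a common extension in $\Gamma$, whose restriction to $\Omega_{s+1}$ serves as $\beta_{s+1}$. So a suitable pair $(\gamma_{s+1},\beta_{s+1})$ exists, and $Z$ can find one by a finite search. The unions of the two sequences form a solution.
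\end{proof}

\subsection{Representations without fixed vectors}
For the rest of this section, $\pi$ is an infinite computable set of odd primes. All representations are nonzero and finite-dimensional, and a \emph{fixed vector} is always nonzero. We use two observations. If some power of $g$ has no fixed vector, then neither has $g$. If $\sigma$ is a representation of a normal subgroup $R$ of finite index, then $w\in R$ acts in the induced representation as $\bigoplus_x\sigma(x^{-1}wx)$, where $x$ runs over coset representatives.

The next lemma is not new. Groups as in its conclusion occur in the theory of Frobenius--Wielandt complements; see Scoppola \cite{Sco} for $p$-groups. The argument below is that of Malestein and Putman \cite{MP}, as simplified and extended to solvable groups by Klukowski \cite[\S\S2--3]{Klu}. We include it in order to have the exact statement that we need.

\begin{lem}\label{lem:cover}
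Let $H$ be a finite $\pi$-group. There are a surjection of finite groups $\widetilde H\to H$, whose kernel is a nilpotent $\pi$-group, and a complex representation of $\widetilde H$ in which no element outside this kernel has a fixed vector.
\end{lem}
\begin{proof}
We may assume $H\neq1$. Write $H=\Phi/R$ with $\Phi$ free of finite rank, and let $y_1,\dots,y_d$ be a free basis of $R$.

Fix a prime $p$ dividing $|H|$ and a power $k=k_p\geq d$ of $p$. Restricting the norm form of $\mathbb F_{p^k}/\Fp$ to a subspace gives a form $f_p$ of degree $k$ in $d$ variables with no nontrivial zero in $\Fp^d$. Take the free associative algebra $\Fp\langle Y_1,\dots,Y_d\rangle$ modulo all words of length greater than $k$, and let $I$ be the ideal generated by the $Y_i$. Then $1+I$ is a finite $p$-group, and $1+I^k\cong I^k$ is a central subgroup. Define $\mu\colon R\to1+I$ by $\mu(y_i)=1+Y_i$. If $w\in R$ has image $a=(a_1,\dots,a_d)$ in $R/[R,R]R^p=\Fp^d$, then
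\[\mu(w)^k=1+(\mu(w)-1)^k=1+(a_1Y_1+\dots+a_dY_d)^k.\]
Let $\lambda\colon I^k\to\Fp$ be the linear map sending each word $Y_1^{e_1}\cdots Y_d^{e_d}$ to the corresponding coefficient of $f_p$, and all other words to $0$. Then $\lambda((\sum a_iY_i)^k)=f_p(a)$. Let $\zeta_p$ be a primitive $p$th root of unity. Induce the character $1+z\mapsto\zeta_p^{\lambda(z)}$ from $1+I^k$ to $1+I$ and compose with $\mu$. This gives a representation $\sigma_p$ of $R$ in which $w^{k}$ acts as the scalar $\zeta_p^{f_p(a)}$.

Let $\sigma=\bigotimes_p\sigma_p$ and $e=\prod_pk_p$, with $p$ ranging over the primes dividing $|H|$. Then $\sigma(w^e)$ is a scalar, and its order is divisible by $p$ if $w\notin[R,R]R^p$. So such a $w$ has no fixed vector in $\sigma$. Let $\rho$ be the representation of $\Phi$ induced from $\sigma$, and put $\widetilde H=\Phi/\ker\rho$. The kernel of $\rho$ is the intersection of the finitely many conjugates of $\ker\sigma$. Thus $\ker\rho\subseteq R$, and $R/\ker\rho$ is a finite nilpotent $\pi$-group.

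Let $g\in\Phi\setminus R$. Passing to a power, we may assume that $g$ has prime order $p$ modulo $R$. The group $\langle g\rangle R$ is free, so its quotient map onto $\langle g\rangle R/R\cong\Z/p\Z$ lifts to a homomorphism $\theta$ into $\Z$. We have $\theta([R,R]R^p)\subseteq p^2\Z$, whereas $\theta(g^p)=p\theta(g)\notin p^2\Z$. So $g^p$ lies in $R\setminus[R,R]R^p$, and so do its conjugates in $\Phi$. Hence $g^p$, and therefore $g$, has no fixed vector in $\rho$.
\end{proof}

Let $B$ be the compositum of the cyclotomic $\Z_p$-extensions of $\Q$ for $p\in\pi$, so that $\gal(B/\Q)\cong\prod_{p\in\pi}\Z_p$. For each $\pi$-number $r$, it has a unique subfield $B_r$ of degree $r$, which is cyclic over $\Q$ and can be computed from $r$. In particular, $B$ is decidable. Call a normal field $E\supseteq B$ \emph{admissible} if $\gal(E/B)$ is a finite solvable $\pi$-group. Admissible fields are decidable, uniformly in their generators over $B$.

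We now solve embedding problems over $B$ in such a way that the normal closure over $\Q$ contains no new element of a prescribed number field.

\begin{lem}\label{lem:twist}
Let $E$ be admissible and $M$ a Galois number field. Let $\widetilde H\to H$ be a surjection of finite groups whose kernel is a solvable $\pi$-group, and let $\phi\colon\gal(E/B)\to H$ be a homomorphism. There are an admissible $E'\supseteq E$ with $M\cap E'=M\cap E$ and a homomorphism $\gal(E'/B)\to\widetilde H$ lifting $\phi$.
\end{lem}
\begin{proof}
By induction along a chief series, we may assume that the kernel is an elementary abelian $p$-group, with $p\in\pi$. By Fact \ref{fact:cd}, $\phi$ lifts to $\psi\colon\Gamma_B\to\widetilde H$. The fixed field of $\Gamma_E\cap\ker\psi$ is a finite elementary abelian $p$-extension of $E$. Since $E$ is normal, so is its normal closure $E_1$ over $\Q$: it is generated over $E$ by the finitely many conjugates of one algebraic number. The map $\psi$ factors through $\gal(E_1/B)$. To control the intersection with $M$, we twist $E_1$ by a cocycle with values in the finite $\Gamma$-module $A=\gal(E_1/E)$.

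Choose a Galois number field $W\supseteq M$ such that $E_1\subseteq WB$ and $\Gamma_W$ acts trivially on $A$. Let $W'$ be the subfield of $WB$ fixed by the $p$th powers in the procyclic group $\gal(WB/W)$. It is again a Galois number field. Fact \ref{fact:ikeda}, applied to $W'$, gives a continuous cocycle $z\colon\Gamma\to A$ with $z(\Gamma_{W'})=A$. On $\Gamma_W$ the map $z$ is a homomorphism into a group killed by $p$. Each element of $\Gamma_{W'}$ has the form $y^ph$ with $y\in\Gamma_W$ and $h\in\Gamma_{WB}$. Therefore $z(\Gamma_{WB})=A$.

Define
\[\tau\colon\Gamma\to\gal(E_1/\Q),\qquad\tau(x)=z(x)\cdot x|_{E_1}.\]
This is a continuous homomorphism by the cocycle identity, and $\tau(x)|_E=x|_E$. Let $E'\supseteq E$ be the fixed field of $\ker\tau$. We have $\tau(\Gamma_E)\subseteq A$ and $\tau(\Gamma_{WB})=z(\Gamma_{WB})=A$. So $\gal(E'/E)\cong A$, and $E'$ is admissible. Also $\Gamma_{WB}$ maps onto $\gal(E'/E)$, so that $WB\cap E'=E$ and hence $M\cap E'=M\cap E$. Finally, $\tau$ induces a homomorphism $\gal(E'/B)\to\gal(E_1/B)$ which commutes with restriction to $E$. Its composite with $\psi$ lifts $\phi$.
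\end{proof}

\begin{prop}\label{prop:key}
Given an admissible field $E$, a Galois number field $M$, and a $\pi$-number $r$, we can compute a Galois number field $K\supseteq B_r$ and a representation $\rho\colon\gal(K/\Q)\to\GL_k(\Z)$, for some $k\geq1$, such that:
\begin{enumerate}
\item $KB$ is admissible, $E\subseteq KB$, and $M\cap KB=M\cap E$;
\item if $g\in\Gamma$ is nontrivial on $B_r$, or is trivial on $B$ and nontrivial on $E$, then $\rho(g|_K)$ has no fixed vector.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:cover} to $H=\gal(E/B)$, and then Lemma \ref{lem:twist} with $\phi$ the identity. We obtain an admissible $E'\supseteq E$ with $M\cap E'=M\cap E$, and a complex representation of $\gal(E'/B)$ in which no element that is nontrivial on $E$ has a fixed vector. Write $E'=K'B$ with $K'$ a Galois number field. Identify $\gal(E'/B)$ with the normal subgroup $\gal(K'/K'\cap B)$ of $\gal(K'/\Q)$, and let $\rho'$ be the induced representation, viewed as a representation of $\Gamma$. Since $\Gamma_B\setminus\Gamma_E$ is closed under conjugation in $\Gamma$, none of its elements has a fixed vector in $\rho'$.

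The degree $d=[K':\Q]$ is a $\pi$-number. Let $\chi$ be a faithful one-dimensional character of the cyclic group $\gal(B_{rd}/\Q)$. Put $K=K'B_{rd}$ and $\rho=\rho'\otimes\chi$. Then $KB=E'$, and $\rho$ agrees with $\rho'$ on $\Gamma_B$. If $g$ is nontrivial on $B_r$, then $g^d$ is nontrivial on $B_{rd}$ and trivial on $K'$, so it acts in $\rho$ as a scalar other than $1$. This gives (1) and (2) for a complex representation. To make it integral, realize it over a number field, restrict scalars to $\Q$, and choose an invariant lattice. None of these steps creates fixed vectors.

It remains to note that the requirements on $(K,\rho)$ are decidable, so that a search will find such a pair. For (1), we check that $\gal(K/\Q)$ is a solvable $\pi$-group and use the decidability of $E$ and $KB$. Given (1), the elements of $\gal(K/\Q)$ to be tested in (2) are those which are nontrivial on $B_r$, and those which are trivial on $K\cap B$ and nontrivial on $K\cap E$.
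\end{proof}

If $q$ is a prime not dividing $[K:\Q]$, then every $g$ as in (2) is fixed-point-free on the reduction of $\rho$ modulo $q$. Indeed, if $g|_K$ has order $\ell$, then $\sum_{i<\ell}\rho(g|_K)^i=0$, and so a vector which is fixed modulo $q$ is killed by $\ell$.

\subsection{The construction}
We identify a pair $(n,j)$ with its code $c=\langle n,j\rangle\geq n$, and write $n(c)=n$. The $n$th \emph{column} of $X\subseteq\omega$ is $\{j:\langle n,j\rangle\in X\}$. The following theorem will give both Theorem \ref{thm:A} and Theorem \ref{thm:C}.

\begin{thm}\label{thm:coding}
From an index for a c.e.\ set $X$ we can compute an index for a c.e.\ normal field $F=F_X$, with prosolvable pro-$\pi$ Galois group, and computable sequences $(K_n)$ and $(L_c)$ of Galois number fields, such that:
\begin{enumerate}
\item each $K_n$ lies in $F$, each $L_c$ is an abelian extension of $K_{n(c)}$, and $L_c\subseteq F$ if and only if $c\in X$;
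\item $F\equiv_TX$, where $F$ is regarded as a subset of $\Qbar$;
\item each $\alpha\in\gal(F/\Q)$ has a solution which is computable from $\alpha$ together with finitely many columns of $X$.
\end{enumerate}
\end{thm}
\begin{proof}
Enumerate $X$ without repetitions so that at most one number enters at each stage, and $c$ can enter only at a stage $s\geq c$. Let $p_0,p_1,\dots$ list $\pi$ and put $r_s=(p_0\cdots p_s)^{s+1}$. The fields $B_{r_s}\neq\Q$ form a chain with union $B$.

We build a chain of admissible fields $E_s$, whose union will be $F$, and an enumeration $(M_s)$ of $\Qbar$. From stage $s$ on, the part of $M_s$ which lies in our field will grow only for the sake of coding $X$.

\medskip\noindent\emph{Construction.}
Begin with $E_0=B$ and $M_0=\Q$. At stage $s$, do the following.
\begin{enumerate}
\item[(i)] Apply Proposition \ref{prop:key} to $E_s$, $M_s$, and $r_s$, obtaining $K_s$ and $\rho_s$.
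\item[(ii)] Let $n=n(s)$. Choose a prime $q_s\in\pi$ greater than $[M_sK_s:\Q]$ and than all $q_c$ with $c<s$. Let $V_s$ be the reduction of $\rho_n$ modulo $q_s$. Search for a Galois number field $L_s\supseteq K_n$ with $\gal(L_s/K_n)\cong V_s$ as $\Gamma$-modules. One exists by Fact \ref{fact:ikeda}.
\item[(iii)] Put $M_{s+1}=M_sK_sL_s\Omega_s$.
\item[(iv)] If some $c$ enters $X$ at stage $s$, put $E_{s+1}=K_sBL_c$. Otherwise put $E_{s+1}=K_sB$.
\end{enumerate}

\medskip\noindent\emph{Verification.}
For $n\leq s$, the field $K_n$ lies in both $K_sB$ and $M_sK_s$. Hence, if $c$ enters at stage $s$, restriction identifies $\gal(E_{s+1}/K_sB)$ with a submodule of $V_c$. So each $E_s$ is admissible, and $F=\bigcup_sE_s$ is a c.e.\ normal field with prosolvable pro-$\pi$ Galois group which contains every $K_n$. Since $q_c$ does not divide $[K_{n(c)}:\Q]$, we also have, for $n=n(c)$:
\begin{equation}\tag{$*$}
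\parbox{0.8\textwidth}{if $g\in\Gamma$ is nontrivial on $B_{r_n}$, or is trivial on $B$ and nontrivial on $E_n$, then $g$ is fixed-point-free on $V_c$.}
\end{equation}

\begin{claim}\label{cl:change}
Let $M\subseteq M_a$ be a Galois number field and let $s\geq a$. The group $\gal(M\cap E_{s+1}/M\cap E_s)$ is trivial unless some $c<a$ enters $X$ at stage $s$. In that case it is $\Gamma$-isomorphic to a quotient of a submodule of $V_c$.
\end{claim}
\begin{proof}
By step (i), $M\cap K_sB=M\cap E_s$. So the group is trivial if nothing enters. If $c$ enters, then by \eqref{eq:res} it is a quotient of $\gal(E_{s+1}/K_sB)\subseteq V_c$. If $c\geq a$, then $q_c>[M:\Q]$, and this quotient is trivial.
\end{proof}

\begin{claim}\label{cl:code}
$L_c\subseteq F$ if and only if $c\in X$.
\end{claim}
\begin{proof}
One direction is immediate from step (iv). Suppose that $c\notin X$, and let $n=n(c)$ and $W=M_cK_c$. By the choice of $q_c$, we have $L_c\cap W=K_n$. If $L_c\subseteq WB$, then by \eqref{eq:res} the module $V_c$ is a quotient of $\gal(WB/W)$. But $\Gamma$ acts trivially on this group, because $B/\Q$ is abelian, and by $(*)$ it acts nontrivially on $V_c$. So $L_c\nsubseteq K_cB$.

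Now consider the chain
\[K_cB\subseteq E_{c+1}\subseteq K_{c+1}B\subseteq E_{c+2}\subseteq\cdots.\]
For $s>c$ we have $L_c\subseteq M_s$, and so $L_c\cap K_sB=L_c\cap E_s$. If $c'$ enters $X$ at a stage $s\geq c$, then $\gal(L_c\cap E_{s+1}/L_c\cap K_sB)$ is a section of both $V_{c'}$ and $V_c$. It is trivial because $q_{c'}\neq q_c$. Thus the intersection with $L_c$ is constant along the chain, and $L_c\nsubseteq F$.
\end{proof}

This proves (1), and shows that $X\leq_TF$. Conversely, given $x\in\Qbar$, find $a$ with $x\in M_a$. Using $X$, find $t\geq a$ such that no $c<a$ enters at a stage $s\geq t$. By Claim \ref{cl:change}, $x\in F$ if and only if $x\in E_t$. This proves (2).

For (3), the identity has the solution $(\mathrm{id},\mathrm{id})$, so let $\alpha\neq\mathrm{id}$. Either $\alpha$ is nontrivial on $B_{r_n}$ for all large $n$, or it is trivial on $B$ and nontrivial on $E_n$ for all large $n$. By $(*)$, there is an $n_0$ such that $\alpha$ is fixed-point-free on $V_c$ whenever $n(c)\geq n_0$. Let $Z$ be the join of $\alpha$ with the first $n_0$ columns of $X$.

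Given a Galois number field $M$, find $a$ with $M\subseteq M_a$. Using $Z$, find $t\geq a$ such that no $c<a$ with $n(c)<n_0$ enters $X$ at a stage $s\geq t$. Put $M^*=M\cap E_t$. By Claim \ref{cl:change} and Lemma \ref{lem:fpf}(1), $\alpha$ is fixed-point-free on $\gal(M\cap E_{s+1}/M\cap E_s)$ for every $s\geq t$, and hence on $\gal(M\cap F/M^*)$. By Lemma \ref{lem:criterion}, $Z$ computes a solution for $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Replace $\pi$ by an infinite computable subset consisting of odd primes. Choose a c.e.\ set $C\in\mathbf d$ and apply Theorem \ref{thm:coding} to $X=\{\langle n,0\rangle:n\in C\}$. The splitting set of $F_X$ has degree $\mathbf d$ by Rabin's theorem. Every column of $X$ is finite, so every automorphism of $F_X$ computes a solution for itself.
\end{proof}

\section{Recovering a Splitting Algorithm}\label{sec:positive}

Throughout this section, $F$ is a c.e.\ normal field.

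\subsection{Uniform extendability}
The last proof treated the identity separately. This non-uniformity cannot be avoided.

\begin{prop}\label{prop:uniform}
Suppose that a partial computable function $f$ takes each index of a computable $\alpha\in\gal(F/\Q)$ to an index of some $\beta\in\Gamma$ such that $\beta|_F$ is conjugate to $\alpha$. Then $F$ is decidable.
\end{prop}
\begin{proof}
Fix an enumeration $(F_s)$ of $F$. We define $\alpha$, using its own index $e$ by the recursion theorem. Let $\beta$ be the partial function with index $f(e)$, taken to be empty if $f(e)$ diverges.

Let $\alpha$ be the identity on $F_0$. At stage $s$, if we have not yet acted, ask whether some $x\in F_{s+1}\setminus F_s$ has all of its conjugates fixed by the finite part of $\beta$ computed so far. If not, let $\alpha$ be the identity on $F_{s+1}$. If so, we act, by extending $\alpha$ to an element of $\gal(F_{s+1}/F_s)$ which moves $x$. After acting, we extend $\alpha$ at each stage in any effective way.

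In every case $\alpha$ is an automorphism of $F$. So $\beta\in\Gamma$ and $\beta|_F=\gamma\alpha\gamma^{-1}$ for some $\gamma$. Had we acted for $x$, then $\beta$ would move the conjugate $\gamma(x)$ of $x$. So we never act, and both $\alpha$ and $\beta|_F$ are the identity. Given $x\in\Qbar$, find a stage $t$ by which $\beta$ has converged on all conjugates of $x$. If $x\in F\setminus F_t$, we would act. Thus $x\in F$ if and only if $x\in F_t$.
\end{proof}

\subsection{Computable extendability}
As in the proof of \cite[Theorem 4.6]{HMM}, we extract an algorithm from the failure of a diagonalization. There are two differences. We diagonalize against $\gamma$ as well as $\beta$, and we confine $\alpha$ to a prescribed closed set.

\begin{lem}\label{lem:diag}
Suppose that $F$ has the CEAP, and let $(F_s)$ be an enumeration of $F$. Let $P_s\subseteq\gal(F_s/\Q)$ be uniformly computable nonempty sets such that restriction maps $P_{s+1}$ onto $P_s$. Then there are an $\alpha\in\gal(F/\Q)$, with $\alpha_s=\alpha|_{F_s}\in P_s$ for all $s$, and an algorithm which, given a Galois number field $M$ and $t_0\in\omega$, returns $t\geq t_0$ with the following property.
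\begin{equation}\tag{$\dagger$}
\parbox{0.82\textwidth}{If $u\geq t$, $L=M\cap F_{u+1}$, and $g\in P_{u+1}$ extends $\alpha_u$, then $g|_L$ is conjugate to $\alpha|_L$ by an element of $\gal(L/M\cap F_t)$.}
\end{equation}
\end{lem}
\begin{proof}
List all pairs $(\gamma_e,\beta_e)$ of partial computable functions on $\Qbar$, and let $\gamma_{e,u}$ and $\beta_{e,u}$ be their finite parts at stage $u$. Say that $g\in\gal(F_{u+1}/\Q)$ \emph{refutes} $e$ at stage $u$ if there is no $\delta\in\gal(F_{u+1}/\Q)$ such that $\delta$ agrees with $\gamma_{e,u}$, and $\delta g\delta^{-1}$ agrees with $\beta_{e,u}$, wherever these finite functions are defined on $F_{u+1}$. This is decidable. If $g$ refutes $e$, then $(\gamma_e|_F,\beta_e)$ is not a solution for any extension of $g$.

\medskip\noindent\emph{Construction.}
Choose $\alpha_0\in P_0$. At stage $u$, look for the least $e\leq u$, not refuted by an earlier choice, which is refuted by some extension of $\alpha_u$ in $P_{u+1}$. Let $\alpha_{u+1}$ be the first such extension. If there is no such $e$, let $\alpha_{u+1}$ be the first extension of $\alpha_u$ in $P_{u+1}$.

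\medskip\noindent\emph{Verification.}
The automorphism $\alpha=\bigcup_u\alpha_u$ is computable, so it has a solution $(\gamma,\beta)=(\gamma_e|_F,\beta_e)$. We never refute $e$, and we act at most once for each smaller index. So there is a $u_0$ such that, for $u\geq u_0$, no extension of $\alpha_u$ in $P_{u+1}$ refutes $e$.

Given $M$ and $t_0$, fix a primitive element for each subfield of $M$. Search for $t\geq\max(t_0,u_0)$ such that $\beta_{e,t}$ is defined on all of these elements and $\gamma_{e,t}$ is defined on the one for $M\cap F_t$. The search halts because $M\cap F_t$ is eventually constant. Let $u$, $L$, and $g$ be as in $(\dagger)$. Since $g$ does not refute $e$, there is a $\delta$ with $\delta=\gamma$ on $M\cap F_t$ and $\delta g\delta^{-1}=\beta=\gamma\alpha\gamma^{-1}$ on $L$. Then $(\delta^{-1}\gamma)|_L$ is the required conjugating element.
\end{proof}

We apply this lemma twice. The first application uses a counting argument.

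\begin{lem}\label{lem:count}
Let $N_0\subseteq N$ be normal subgroups of a finite group $H$, and let $p$ be a prime which divides $|N_0|$ but not $[N:N_0]$. For every $p$-element $g\in H$, some $p$-element of $gN_0$ is not $N$-conjugate to $g$.
\end{lem}
\begin{proof}
Let $T$ be a Sylow $p$-subgroup of $N\langle g\rangle$ containing $g$. Then $S=T\cap N$ is a Sylow $p$-subgroup of $N$, so $1\neq S\subseteq N_0$. The set $gS=T\cap gN$ consists of $p$-elements. Suppose that they are all $N$-conjugate to $g$. Then exactly $|S|\,|C_N(g)|$ elements $x\in N$ satisfy $x^{-1}gx\in T$. Each left coset of $T$ in $N\langle g\rangle=NT$ contains $|S|$ elements of $N$, so $g$ fixes exactly $|C_N(g)|$ of these $[N:S]$ cosets. Hence
\[|C_N(g)|\equiv[N:S]\not\equiv0\pmod p.\]
But $S$ is a nontrivial normal subgroup of the $p$-group $T$, so it meets the center of $T$ nontrivially. Thus $p$ divides $|C_N(g)|$, a contradiction.
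\end{proof}

\begin{prop}\label{prop:prime}
Suppose that $F$ has the CEAP, and let $p$ be a prime. There is an algorithm which computes, from a Galois number field $M$, the largest power of $p$ dividing $[M\cap F:\Q]$.
\end{prop}
\begin{proof}
Fix an enumeration $(F_s)$ and let $P_s$ be the set of $p$-elements of $\gal(F_s/\Q)$, including the identity. Since $p$-elements lift to $p$-elements along surjections of finite groups, Lemma \ref{lem:diag} applies. Given $M$, compute $t$ satisfying $(\dagger)$. It suffices to show that $p$ does not divide $[M\cap F:M\cap F_t]$.

Otherwise, take the least $u\geq t$ such that $p$ divides $[L:M\cap F_u]$, where $L=M\cap F_{u+1}$. Put $N=\gal(L/M\cap F_t)$, $N_0=\gal(L/M\cap F_u)$, and $g=\alpha|_L$. Any $p$-element of $gN_0$ agrees with $\alpha_u$ on $L\cap F_u$. Their common extension to $LF_u$ is a $p$-element, and it lifts to $P_{u+1}$. By $(\dagger)$, all $p$-elements of $gN_0$ are therefore $N$-conjugate to $g$. This contradicts Lemma \ref{lem:count}.
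\end{proof}

Let $K$ be a normal field and $m\geq1$. Call a Galois number field $M$ \emph{$(K,m)$-good} if no element of $\Gamma_K$ is fixed-point-free on a $\Gamma$-composition factor of
\[\gal(M/M\cap K)\cong\gal(MK/K)\]
of order prime to $m$. The group $\gal(MM'K/K)$ embeds equivariantly in $\gal(MK/K)\times\gal(M'K/K)$. So, by the Jordan--H\"older theorem for groups with operators, the good fields are closed under composita, as well as under normal subfields. Let $C_m(K)$ be their union. This is a normal field, and $x\in C_m(K)$ if and only if the normal closure of $\Q(x)$ is good. If $K$ is decidable, then so is $C_m(K)$, since goodness can be read off from the finite groups $\gal(M/M\cap K)\trianglelefteq\gal(M/\Q)$.

\begin{prop}\label{prop:step}
Suppose that $F$ has the CEAP, that $K\subseteq F$ is a decidable normal field, and that $m\geq1$. Then $F\cap C_m(K)$ is decidable.
\end{prop}
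\begin{proof}
Starting from any enumeration $(D_s)$ of $F$, define a new enumeration by $F_s=\Omega_s\cap KD_s$. Since $KF_s\subseteq KD_s$, we have
\begin{equation}\label{eq:sat}
M\cap KF_s=M\cap F_s\qquad\text{whenever }M\subseteq\Omega_s.
\end{equation}
Apply Lemma \ref{lem:diag} with $P_s=\gal(F_s/F_s\cap K)$, the set of restrictions to $F_s$ of elements of $\Gamma_K$.

It suffices to compute $M\cap F$ from a $(K,m)$-good field $M$. Using Proposition \ref{prop:prime} for the finitely many primes dividing $m$, find $t_0$ such that $M\subseteq\Omega_{t_0}$ and $[M\cap F:M\cap F_{t_0}]$ is prime to $m$. Compute $t\geq t_0$ satisfying $(\dagger)$. We claim that $M\cap F=M\cap F_t$.

Otherwise, take the least $u\geq t$ such that $L=M\cap F_{u+1}$ differs from $M\cap F_t$. Then
\[N=\gal(L/M\cap F_t)=\gal(L/M\cap F_u)\]
is nontrivial and has order prime to $m$. By \eqref{eq:sat} we have $M\cap K\subseteq F_u$, so $N$ is a $\Gamma$-invariant section of $\gal(M/M\cap K)$. Let $g\in\Gamma_K$ extend $\alpha_{u+1}$. Again by \eqref{eq:sat}, $L\cap KF_u=M\cap F_u$, so each $\nu\in N$ extends to some $\tilde\nu\in\Gamma_{KF_u}$. The restriction of $g\tilde\nu$ to $F_{u+1}$ lies in $P_{u+1}$ and extends $\alpha_u$. By $(\dagger)$, all elements of $(g|_L)N$ are $N$-conjugate to $g|_L$. By Lemma \ref{lem:fpf}, $g$ is fixed-point-free on $N$ and on each of its $\Gamma$-composition factors. This is impossible, as $M$ is good.
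\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The implication $(1)\Rightarrow(2)$ is in \cite[Corollary 4.1]{HMM}, and $(2)\Rightarrow(3)$ is trivial. Proposition \ref{prop:uniform} gives $(2)\Rightarrow(1)$.

Assume (3), and let $E_0\subseteq\dots\subseteq E_h=F$ be as in the statement. Taking a product, choose one $m$ which witnesses the centralizer property for every $\gal(E_{i+1}/E_i)$. Put $K_0=E_0$ and $K_{i+1}=F\cap C_m(K_i)$. By Proposition \ref{prop:step}, each $K_i$ is decidable. We show by induction that $E_i\subseteq K_i$.

Suppose this holds for $i$, and let $M\subseteq E_{i+1}$ be a Galois number field. The group $\gal(M/M\cap K_i)$ is contained in $\gal(M/M\cap E_i)$, which is a continuous quotient of $\gal(E_{i+1}/E_i)$. So each of its $\Gamma$-composition factors has the form $N/N'$, with $N'\subsetneq N$ open and normal in $\gal(E_{i+1}/E_i)$. Elements of $\Gamma_{K_i}$ act on this factor through $\gal(E_{i+1}/E_i)$. The centralizer property now says that $M$ is $(K_i,m)$-good. Thus $E_{i+1}\subseteq K_{i+1}$. It follows that $F=K_h$ is decidable.
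\end{proof}

\subsection{The centralizer property}
Part (1) of the next lemma shows that Theorem \ref{thm:B} contains the characteristic zero case of \cite[Theorem 4.6]{HMM}.

\begin{lem}\label{lem:examples}
The following profinite groups have the centralizer property:
\begin{enumerate}
\item groups with the non-covering property,
\item pronilpotent groups,
\item groups whose order is divisible by only finitely many primes,
\item more generally, groups for which only finitely many primes occur as orders of abelian composition factors of finite continuous quotients.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take $m=1$. If $g$ were fixed-point-free on $N/N'$, then by Lemma \ref{lem:fpf}(2) every element of $gN$ would have a conjugate in $gN'$.

(2) Take $m=1$. A nontrivial normal subgroup of a finite nilpotent group meets the center nontrivially.

(3) If $m$ is the product of these primes, the condition is vacuous.

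(4) Let $m$ be twice the product of these primes. A section $N/N'$ of order prime to $m$ is solvable by the Feit--Thompson theorem \cite{FT}, and has no abelian composition factor. So the condition is again vacuous.
\end{proof}

Products of finite symmetric groups fall under (4), with the primes $2$ and $3$.

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
The negative assertions follow from Theorem \ref{thm:A} with $\mathbf d\neq\mathbf0$. If $\gal(F/\Q)$ is solvable, apply Theorem \ref{thm:B} to the fixed fields of its closed derived series. Suppose that it is pro-$\pi$, where $\pi$ has no infinite c.e.\ subset. The primes dividing its order form a c.e.\ subset of $\pi$, so there are finitely many of them. Now apply Lemma \ref{lem:examples}(3) and Theorem \ref{thm:B}.
\end{proof}

\section{The Index Set}\label{sec:index}

The results of the last section determine exactly which of the fields $F_X$ of Theorem \ref{thm:coding} have the CEAP. Here we take $\pi$ to be the set of all odd primes.

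\begin{prop}\label{prop:columns}
$F_X$ has the CEAP if and only if every column of $X$ is computable.
\end{prop}
\begin{proof}
If every column is computable, apply Theorem \ref{thm:coding}(3). Conversely, suppose that $F_X$ has the CEAP, and fix $n$. For $c=\langle n,j\rangle$ the extension $L_c/K_n$ is abelian. So $\Gamma_{K_n}$ acts trivially on its Galois group, and $L_c\subseteq C_1(K_n)$. Therefore
\[\langle n,j\rangle\in X\iff L_{\langle n,j\rangle}\subseteq F_X\cap C_1(K_n).\]
The field on the right is decidable by Proposition \ref{prop:step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Each of the following is a $\Pi^0_2$ condition on indices: being a field, an algebraically closed field, or a normal algebraic extension of $\Q$; being an automorphism; being a Rabin embedding; and $\imath$-extending a given map. The CEAP says that every index either fails to define an automorphism or admits indices for a suitable $\overline F$, $\imath$, and $\beta$. So both index sets are $\Pi^0_4$.

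Let $A$ be a $\Pi^0_4$ set. The set $\{e:W_e\text{ is computable}\}$ is $\Sigma^0_3$-complete \cite[\S IV.3]{Soare}. So there is a computable function $f$ such that $x\in A$ if and only if $W_{f(x,n)}$ is computable for every $n$. Put $X(x)=\{\langle n,j\rangle:j\in W_{f(x,n)}\}$. From $x$ we can compute an index for a computable presentation of the normal field $F_{X(x)}$. By Proposition \ref{prop:columns}, this field has the CEAP if and only if $x\in A$.
\end{proof}

\section{Applications to Difference Closed Fields}\label{sec:diff}

A \emph{difference field} is a field with a distinguished automorphism, and it is \emph{difference closed} if it is existentially closed. Say that a computable field $F$ \emph{satisfies the Rabin--Harrington theorem} if, for every computable automorphism $\sigma$, the difference field $(F,\sigma)$ embeds computably into a computable difference closed field. For $F$ algebraic over its prime field, this is equivalent to the CEAP \cite[Theorem 5.1]{HMM}. Our three main results thus have the following consequence, the second part of which extends \cite[Theorem 1.5]{HMM}.

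\begin{corollary}
Among the computable normal algebraic extensions of $\Q$:
\begin{enumerate}
\item those which satisfy the Rabin--Harrington theorem have splitting sets of every c.e.\ degree;
\item one which has a tower as in Theorem \ref{thm:B}, for instance one with solvable Galois group, satisfies the Rabin--Harrington theorem if and only if it has a splitting algorithm;
\item those which satisfy the Rabin--Harrington theorem have a $\Pi^0_4$-complete index set.
\end{enumerate}
\end{corollary}

The construction in \S\ref{sec:counter} makes no attempt to bound the number of generators of the Galois group. We do not know the answer to the following.

\begin{ques}
Is there a computable normal extension of $\Q$, with topologically finitely generated Galois group, which has the CEAP but no splitting algorithm?
\end{ques}

\end{document}
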